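\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathscr{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Horizontally conformal maps and real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize We prove that a generic smooth Riemannian manifold of dimension at least three admits,
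even locally, no nonconstant horizontally weakly conformal map of class $C^2$ to a surface.
Such maps abound when the metric is real analytic, and we show that this hypothesis is sharp.
In dimension three, we characterise the conformal manifolds which are analytic, and thus have
a Heaven space, by their horizontally conformal submersions.}
\end{quote}

\section*{Introduction}

A complex-valued function $\phi$ on a Riemannian manifold $(M^m,g)$ is \emph{horizontally weakly conformal}
if its gradient is isotropic:
\begin{equation} \label{e:hwc}
g(\grad\phi,\grad\phi)=0\;.
\end{equation}
If $m=2$ the submersive solutions are the isothermal coordinates, which exist for every smooth metric.
If $m\geq3$ they give the conformal foliations of codimension two. Every harmonic morphism to a surface
solves \eqref{e:hwc}, and every smooth submersive solution is a harmonic morphism for a suitable
Weyl connection (see \cite{BaiWoo}, \cite{LouPan}).

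In \cite{BaiPan}, Baird and Pantilie prove that the analytic submersive solutions on an analytic conformal
three-manifold extend, locally, to harmonic morphisms on its \emph{Heaven space}, the anti-self-dual Einstein manifold
constructed by LeBrun \cite{LeB-H}. The conformally flat case is in \cite{BaiWoo-sf}.
For analytic metrics, in any dimension, the Cauchy--Kovalevskaya theorem supplies many solutions.

Less is known in the smooth category. In \cite{BaiEas} it is shown that Euclidean three-space has, locally, smooth conformal
foliations which are not analytic. In \cite{LeB-CR} it is proved that the twistor CR manifold of a conformal
three-manifold is locally embeddable only if the conformal structure is analytic. This closes the twistorial route to
solutions of \eqref{e:hwc}, but does not say whether they exist. No curvature invariant can
obstruct them, since \eqref{e:hwc} has formal solutions for every metric.

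Three questions arise. Does every smooth metric admit nonconstant local solutions of \eqref{e:hwc}?
If not, can analyticity be relaxed, say, to a Gevrey or quasi-analytic condition? Can analyticity, and so the
Heaven space, be recovered from the solutions? \emph{We show that the answer to the first two questions is no, in every
dimension $m\geq3$} (Theorem \ref{thm:generic}), \emph{and that, for $m=3$, the answer to the third is yes}
(Theorem \ref{thm:converse}). In particular, the nonexistence is generic in any separable Fr\'echet space of metrics
which contains the analytic ones as a dense subspace.

The first result is a nonlinear relative of the examples of Lewy \cite{Lew}, Nirenberg \cite{Nir}
and Jacobowitz--Treves \cite{JacTre}. The new difficulty is that the complex vector field which causes the obstruction
is the gradient of the unknown, so the perturbation of the metric has to defeat an open set of such fields at once.
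We borrow two ideas: the use of first integrals of the holomorphic Hamiltonian flow,
from Hanges--Treves \cite{HanTre}, and the use of exponentials of peak functions, from Baouendi--Chang--Treves \cite{BCT}.
A degenerate case is handled by counting jets, in the spirit of \cite{MurWil}.
The last step in the proof of the second result is the theorem of \cite{LeB-CR} quoted above.

Section 1 collects some facts on the twist of a solution. In Section 2 we derive an integral estimate from the complex
geodesics of an analytic metric. The nonexistence theorem is proved in Section 3, and the characterisation of
analyticity in Section 4.

\section{Horizontally conformal submersions and their twist}

Throughout, $m\geq3$ and `analytic' means real analytic. We describe a metric $g$ by the dual inner product $G$ on $T^*M$,
extended complex bilinearly. Thus \eqref{e:hwc} reads $G(d\phi,d\phi)=0$, and is linear in $G$.

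A map between Riemannian manifolds is \emph{horizontally weakly conformal} if, wherever its differential is nonzero,
this maps the orthogonal complement $\Hor$ of its kernel conformally onto the tangent space of the codomain.
If the codomain is a surface then, in an isothermal coordinate, this is \eqref{e:hwc}. In that case $\Hor\otimes\C$
is spanned by $L=\grad\phi$ and $\overline L$.

\begin{defn}
Let $\phi$ be a $C^2$ solution of \eqref{e:hwc} with $d\phi\neq0$ at $x_0$. Its \emph{twist} at $x_0$
is the class of the real vector $i[\overline L,L]$ modulo $\Hor$. We say that $\phi$ is \emph{twisting} at $x_0$
if this class is nonzero.
\end{defn}

We write the points of $\R^m$ as $x=(z,t)$, with $z=x^1+ix^2$ and $t\in\R^{m-2}$.

\begin{lem} \label{lem:normal}
Let $\phi$ be a $C^2$ solution with $d\phi\neq0$ at $x_0$. After an affine change of $\phi$ and a quadratic change of
chart, $x_0=0$, the metric is Euclidean to first order at $0$, and $\phi=z+q+o(|x|^2)$, where
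\begin{equation} \label{e:q}
q=az^2+z\,(b\cdot t)+q_0(t)\;,
\end{equation}
with $a\in\C$, $b\in\C^{m-2}$ and $q_0$ a complex quadratic form. Moreover, $dt(i[\overline L,L])=-4\im b$ at $0$.
Thus $\phi$ is twisting at $0$ if and only if $\im b\neq0$.
\end{lem}
\begin{proof}
The real and imaginary parts of $d\phi$ are orthogonal and of equal length, so we can arrange that $d\phi=dz$ at $0$.
Then $4\phi_z\phi_{\bar z}+\phi_t\cdot\phi_t=O(|x|^2)$, which shows that the quadratic part of $\phi$ is
independent of $\bar z$. Finally, $L=2\partial_{\bar z}$ at $0$ and $Lt=bz+\partial_tq_0+o(|x|)$.
Hence $[\overline L,L]\,t=2b-2\bar b$ at $0$.
\end{proof}

\begin{exm} \label{exm:CK}
Let $G$ be analytic and Euclidean to first order at $0$. Near the covector $dz$, equation \eqref{e:hwc} can be solved for
$\partial\phi/\partial x^1$. The Cauchy--Kovalevskaya theorem, applied to the data
$$\phi|_{x^1=0}=ix^2+\alpha\cdot t+ix^2(b\cdot t)\;,$$
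gives solutions which depend analytically on the small parameter $\alpha\in\C^{m-2}$. For $\alpha=0$ we get
$q=z\,(b\cdot t)$. So the twist at $0$ can be prescribed at will.
\end{exm}

\begin{lem} \label{lem:umbilic}
Let $g$ be smooth, and let $\phi$ be a submersive $C^2$ solution which is nowhere twisting. Then its domain contains a smooth
totally umbilical surface.
\end{lem}
\begin{proof}
The distribution $\Hor$ is of class $C^1$ and involutive, so it has integral surfaces of class $C^2$.
As $L$ is a gradient, $\nabla_LL=\frac12\grad g(L,L)=0$. Hence the second fundamental form of such a surface vanishes on
$(L,L)$; that is, the surface is totally umbilical.

Write it, locally, as the graph of a map $v$ from an open set of $\R^2$ to $\R^{m-2}$. The umbilicity takes the form
$$\partial_i\partial_jv=\gamma_{ij}\,\mu+B_{ij}\;,$$
where $\mu$ is continuous, and the induced metric $\gamma$ and the terms $B_{ij}$ are smooth functions of the $1$-jet of $v$.
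Suppose that $v\in C^l$, with $l\geq2$; then $\mu\in C^{l-2}$. By the symmetry of the third distributional derivatives of $v$,
the distributions $\gamma_{ij}\partial_k\mu-\gamma_{kj}\partial_i\mu$ are of class $C^{l-2}$. Contracting with $\gamma^{ij}$ gives
$\partial_k\mu\in C^{l-2}$. Thus $v\in C^{l+1}$, and $v$ is smooth by induction.
\end{proof}

\section{Complex geodesics of an analytic metric}

In this section $G_0$ is an analytic metric, defined near $0\in\R^m$ and extended holomorphically.
We denote by $\tilde z=x^1-ix^2$ the holomorphic extension of $\bar z$, and we put $y=(z,t)$.
Thus $(\tilde z,y)$ are coordinates on $\C^m$.

Let $p(x,\xi)=\frac12G_0(\xi,\xi)$, let $X$ be its Hamiltonian vector field on $T^*\C^m$, and let
$\vartheta=\xi\cdot dx$. Near any point $(0,\xi)$ at which $X\tilde z\neq0$, each orbit of $X$ meets the hypersurface
$\{\tilde z=0\}$ once. Let $S$ be the time elapsed since this intersection. Let $Y$ and $\eta$ be the values
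there of $y$ and of the momenta conjugate to $y$. Then $S$, $Y$ and $\eta$ are holomorphic, and
\begin{equation} \label{e:SY}
S=\tilde z\,S_1(x,\xi)\;,\qquad Y=y+\tilde z\,K(x,\xi)\;,
\end{equation}
where $S_1$ and $K$ are holomorphic and $S_1=1/X\tilde z$ on $\{\tilde z=0\}$.

Given a complex-valued $C^2$ function $\phi$ on a real neighbourhood of $0$, we evaluate all of these functions at
$(x,d\phi(x))$, keeping the same notation. This produces functions of class $C^1$.
We write $dY=dY^1\wedge\dots\wedge dY^{m-1}$.

\begin{lem} \label{lem:identity}
For any entire function $F$ on $\C^{m-1}$ and any smooth function $\chi$ with small support,
\begin{equation} \label{e:identity}
\int\chi\,p\,F(Y)\,dS\wedge dY=-\int(\phi-Sp)\,F(Y)\,d\chi\wedge dY\;.
\end{equation}
\end{lem}
\begin{proof}
We have $\vartheta(X)=2p$ and $\mathcal L_X\vartheta=dp$, whilst $p$ is constant along $X$. Therefore
$$\vartheta=\sum_j\eta_j\,dY^j+S\,dp+2p\,dS\;.$$
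Pulling this back by $d\phi$ gives $d(\phi-Sp)=\sum_j\eta_j\,dY^j+p\,dS$. Hence
$$d(\phi-Sp)\wedge dY=p\,dS\wedge dY\;.$$
The form $F(Y)\,dY$ is the pull-back of a closed form by a $C^1$ map, so it is weakly closed.
Testing it against the $C^1$ function $\chi\,(\phi-Sp)$ gives \eqref{e:identity}.
\end{proof}

Note that $\phi$ is not required to satisfy any equation.

Now fix $q$ as in \eqref{e:q}, with $\im b\neq0$. Let $B_r\subseteq\R^m$ be the closed ball of radius $r$ about $0$, and let
$\U(\ep,r)$ be the open set of those $\phi\in C^2(B_r,\C)$ for which
$$|\phi(0)|<1\;,\qquad|d\phi(0)-dz|<\ep\;,\qquad\max_{B_r}|\partial^2\phi-\partial^2q|<\ep\;.$$
We call a metric \emph{$\ep$-Euclidean} if its $1$-jet at $0$ differs by less than $\ep$ from that of the Euclidean metric.
In the next statement it is essential that $\ep$ does not depend on $G_0$, and that $r$, $c$ and $C$ do not depend on $\phi$.

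\begin{prop} \label{prop:estimate}
There exists $\ep\in(0,\frac14)$, depending only on $q$, with the following property. Let $G_0$ be analytic and
$\ep$-Euclidean, let $r>0$ be sufficiently small, and let $\chi$ be a smooth function supported in the interior of $B_r$ and equal
to $1$ on $B_{r/2}$. Then there exist $c,C>0$ such that, for every $\phi\in\U(\ep,r)$, there are continuous functions
$w$ and $J$ on $B_r$ with
\begin{equation} \label{e:wJ}
\im w\geq0\;,\quad|w|\leq C|x|\;,\quad c\leq|J(0)|\leq C\;,\quad|J-J(0)|\leq C|x|\;,
\end{equation}
and
\begin{equation} \label{e:estimate}
\Bigl|\int\chi\,G_0(d\phi,d\phi)\,e^{i\lambda w}J\,dx\Bigr|\leq Ce^{-c\lambda}\qquad(\lambda\geq0)\;.
\end{equation}
\end{prop}
\begin{proof}
We write $O$ for bounds with constants depending only on $q$, and $O'$ for bounds with constants which may also depend on $G_0$.

For the Euclidean metric we have $p=2\xi_z\xi_{\tilde z}+\frac12\xi_t\cdot\xi_t$, the orbits of $X$ are straight lines, and
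\begin{equation} \label{e:Kflat}
X\tilde z=2\xi_z\;,\qquad K=-\frac{(2\xi_{\tilde z},\,\xi_t)}{2\xi_z}\;.
\end{equation}
So, if $\ep$ is small and $G_0$ is $\ep$-Euclidean, $X\tilde z$ is close to $2$ at all $(0,\xi)$ with $|\xi-dz|\leq2\ep$.
Then $S$, $Y$ and $\eta$ are holomorphic near this compact set. Hence, for $r$ small, they are defined along
$d\phi$ for all $\phi\in\U(\ep,r)$.

The $2$-jet of a geodesic is determined by its initial vector and the Christoffel symbols at its initial point. Consequently, $K$ and its first
derivatives at $(0,\xi)$ are smooth functions of $\xi$ and of the $1$-jet of $G_0$ at $0$. They therefore differ by $O(\ep)$
from the values given by \eqref{e:Kflat} at $\xi=dz$. Also,
$$d\phi(x)=d\phi(0)+dq(x)+O(\ep|x|)\;.$$
Write $Y=(Y^z,Y^t)$ and $K(0,d\phi(0))=(\kappa^z,\kappa^t)$; the latter is $O(\ep)$. As $q_{\bar z}=0$, we obtain from \eqref{e:SY} that
\begin{equation} \label{e:Y}
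\begin{split}
Y^z&=z+\kappa^z\bar z+O(\ep|x|^2)+O'(|x|^3)\;,\\
Y^t&=t+\kappa^t\bar z-\tfrac12\bigl(b\,|z|^2+\bar z\,\partial_tq_0\bigr)+O(\ep|x|^2)+O'(|x|^3)\;.
\end{split}
\end{equation}

Put $\nu=-\im b$. Choose $\Lambda>0$, depending only on $q$, so that the real quadratic form
$$Q=\tfrac12|\nu|^2|z|^2-\tfrac12\im(\bar z\,\nu\cdot\partial_tq_0)+\Lambda|t|^2$$
is positive definite. This is possible because $\nu\neq0$ and the middle term is $O(|z||t|)$.
As $\kappa^z$ is small, the equation $\overline{\nu_0}=\nu_0\kappa^z+\nu\cdot\kappa^t$ has a unique solution $\nu_0\in\C$,
and $\nu_0=O(\ep)$. Define
$$w=\nu_0Y^z+\nu\cdot Y^t+i\Lambda\,Y^t\cdot Y^t\;.$$
By the choice of $\nu_0$, the linear part of $w$ at $0$ is real. Thus \eqref{e:Y} gives
$$\im w=Q+O(\ep|x|^2)+O'(|x|^3)\;.$$
Fix $\ep$ so that the first error is at most $Q/4$. For $r$ small, so is the second.
Then $\im w\geq Q/2$ on $B_r$, and $w=O'(|x|)$.

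Define $J$ by $dS\wedge dY=2J\,dx$. When \eqref{e:SY} is differentiated along $d\phi$, the second derivatives of $\phi$,
which are bounded, are multiplied by $\bar z$. Hence
$$dS\wedge dY=S_1(0,d\phi(0))\,d\bar z\wedge dz\wedge dt^1\wedge\dots\wedge dt^{m-2}+O'(|x|)\;,$$
which completes the proof of \eqref{e:wJ}.

Finally, $e^{i\lambda w}$ is an entire function of $Y$, so we may use it as $F(Y)$ in \eqref{e:identity}.
The left hand side is then the integral in \eqref{e:estimate}. On the support of $d\chi$, the function $\im w$ is bounded below by
a positive constant, whilst $\phi-Sp$ and $dY$ are bounded; all these bounds are independent of $\phi$.
This proves \eqref{e:estimate}.
\end{proof}

\section{Generic metrics}

A property is \emph{generic} in a Baire space if it holds outside a meagre subset.

\begin{defn}
Let $M$ be a compact analytic manifold. A separable Fr\'echet space $E$, continuously included in $C^{\infty}(M,\odot^2TM)$,
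is \emph{admissible} if it contains the analytic sections of $\odot^2TM$, and these are dense in it.
\end{defn}

The positive definite elements of an admissible space form a nonempty open set, and hence a Baire space of metrics.

\begin{thm} \label{thm:generic}
Let $M$ be a manifold of dimension $m\geq3$. Let $\M$ be either the space of all smooth metrics on $M$, with the compact-open
$C^{\infty}$ topology, or, if $M$ is compact and analytic, the space of metrics in any admissible space $E$.
Then a generic metric in $\M$ has the following properties.

{\rm(i)} Every horizontally weakly conformal map of class $C^2$, from a connected open set of $M$ to a surface, is constant.

{\rm(ii)} Every smooth horizontally weakly conformal map, from a connected open set of $M$ to a Riemannian manifold of
dimension $n$ with $2\leq n\leq m-1$, is constant.
\end{thm}
\begin{proof}
We first treat the case of an admissible space. Embed $M$ analytically in some $\R^D$, as we may by a theorem of Morrey and Grauert.

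\smallskip
\emph{Step 1. The metrics which admit a local $C^2$ solution of \eqref{e:hwc}, twisting at some point, form a meagre set.}

Let $B$ be a closed ball in an analytic chart. Let $\mathcal P\subseteq\M\times C^2(B,\C)$ be the set of pairs $(G,\phi)$
such that $G(d\phi,d\phi)=0$ and $\phi$ is twisting at some interior point. Countably many balls suffice, and $\mathcal P$
is separable and metrisable. So it is enough to show that each $(G_1,\phi_1)\in\mathcal P$ has a neighbourhood in $\mathcal P$ whose
projection to $\M$ is nowhere dense.

Put $(G_1,\phi_1)$ in the form of Lemma \ref{lem:normal} at a point where $\phi_1$ is twisting, and let $\ep$ be given by
Proposition \ref{prop:estimate}. Choose $r_0$ with $\phi_1\in\U(\ep,r_0)$. The pairs $(G,\phi)\in\mathcal P$ with $G$
$\ep$-Euclidean and $\phi\in\U(\ep,r_0)$ form a neighbourhood of $(G_1,\phi_1)$. Let $\mathcal X$ be its projection to $\M$.

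Suppose that $\overline{\mathcal X}$ has nonempty interior. This interior meets $\mathcal X$, and so it meets the open set of
$\ep$-Euclidean metrics. It therefore contains an analytic $\ep$-Euclidean metric $G_0$. Apply Proposition \ref{prop:estimate}
to $G_0$, with some $r\leq r_0$, to obtain $\chi$, $c$ and $C$.

Let $\beta$ be the square of the Fourier transform of a real, even, smooth function on $\R^D$, with nonzero integral and with
support in the ball of radius $\frac12$. Then $\beta$ is entire, nonnegative and rapidly decreasing on $\R^D$, and
\begin{equation} \label{e:PW}
\beta(0)>0\;,\qquad|\beta(\zeta)|\leq{\rm const}\cdot e^{|\im\zeta|}\quad(\zeta\in\C^D)\;.
\end{equation}
Translate $M$ in $\R^D$ so that the centre of the chart is the origin. For $\delta>0$, let $\beta_{\delta}$ be the restriction to $M$ of
$\beta(\,\cdot\,/\delta)$. Also, let $A$ be an analytic section of $\odot^2TM$ equal to
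$\partial_{x^1}\otimes\partial_{x^1}$ at $0$.

For $\phi\in\U(\ep,r)$, put $f=\chi\,A(d\phi,d\phi)\,e^{i\lambda w}J$. By \eqref{e:wJ} we have $|f(0)|\geq c/2$ and
$$|f(x)-f(0)|\leq{\rm const}\cdot(1+\lambda)|x|\;.$$
For small $\delta$, the integral of $\beta_{\delta}$ over $B_r$ is at least a positive multiple of $\delta^m$, and that of $|x|\beta_{\delta}$ is at most a
multiple of $\delta^{m+1}$. Hence there are $c_1,C_1>0$, independent of $\phi$, $\lambda$ and $\delta$, such that
$$\Bigl|\int\beta_{\delta}f\,dx\Bigr|\geq c_1\delta^m-C_1(1+\lambda)\,\delta^{m+1}\;.$$
Take $\lambda=\mu/\delta$, where $\mu=c_1/(4C_1)$. Then, for all small $\delta$ and all $\phi\in\U(\ep,r)$,
\begin{equation} \label{e:lower}
\Bigl|\int\chi\,\beta_{\delta}A(d\phi,d\phi)\,e^{i\lambda w}J\,dx\Bigr|\geq\tfrac12c_1\delta^m\;.
\end{equation}

Now let
$$G_{\delta}=G_0-e^{-c\mu/(2\delta)}\beta_{\delta}A\;.$$
We claim that $G_{\delta}\to G_0$ in $E$ as $\delta\to0$. Put $\sigma=c\mu/4$. Let $\mathcal O$ be the real Banach space of bounded
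holomorphic functions on $\{|\im\zeta|<\sigma\}\subseteq\C^D$ which are real on $\R^D$. The linear map $h\mapsto(h|_M)A$ takes
$\mathcal O$ into $E$, and is continuous as a map into $C^{\infty}$. By the closed graph theorem, it is continuous as a map into $E$.
By \eqref{e:PW}, the norm of $e^{-c\mu/(2\delta)}\beta(\,\cdot\,/\delta)$ in $\mathcal O$ is at most a multiple of
$e^{-\sigma/\delta}$. This proves the claim.

Thus $G_{\delta}\in\overline{\mathcal X}$ for all small $\delta$. Let $G\in\mathcal X$, and let $\phi\in\U(\ep,r_0)$ satisfy $G(d\phi,d\phi)=0$. Then
$$G_0(d\phi,d\phi)=e^{-c\mu/(2\delta)}\beta_{\delta}A(d\phi,d\phi)+(G_{\delta}-G)(d\phi,d\phi)\;.$$
Substituting this into \eqref{e:estimate} and using \eqref{e:lower}, we obtain
$$\tfrac12c_1\delta^me^{-c\mu/(2\delta)}\leq Ce^{-c\mu/\delta}+C_2\max_{B_r}|G_{\delta}-G|\;,$$
where $C_2$ is independent of $G$ and $\phi$. Let $G$ tend to $G_{\delta}$ within $\mathcal X$, so that the last term disappears.
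The resulting inequality is false for small $\delta$. This contradiction completes Step 1.

\smallskip
\emph{Step 2. A generic metric has no smooth totally umbilical surface, and no smooth local horizontally conformal submersion
to a manifold of dimension $n$ with $3\leq n\leq m-1$.}

We use the following observation. Let $\mathcal J$ be a manifold with a smooth map to $M$. Suppose that to each $j\in\mathcal J$
there correspond, smoothly, $e$ equations on the $k$-jet of $G$ at the image of $j$, and that these have rank $e$ with respect to this jet.
If $e>\dim\mathcal J$, then the metrics which satisfy the equations for some $j$ form a meagre set.

Indeed, the metrics which do so for some $j$ in a given compact set form a closed set. Choose a finite-dimensional space $P$ of analytic tensors
which maps onto the space of $k$-jets at every point. For any $G$, the pairs $(h,j)\in P\times\mathcal J$, with $h$ small, such that $G+h$ satisfies the
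equations at $j$ form a manifold of dimension less than $\dim P$. Its projection to $P$ has measure zero, so the closed set
has empty interior.

First, let $\mathcal J$ be the manifold of $(k+1)$-jets of surfaces in $M$, whose dimension is $\frac12(m-2)k^2+O(k)$. The vanishing of the
$(k-1)$-jet of the trace-free second fundamental form amounts to $e=(m-2)k(k+1)$ equations. To see that they have full rank, take coordinates in which
the surface is $\{t=0\}$, and add $\sum_lt^ls_l$ to $g$, where the $s_l$ are symmetric tensors on the surface.
This preserves the induced metric and the normal bundle, and changes the second fundamental form by
$-\frac12\sum_ls_l\grad t^l$, which is arbitrary. For large $k$ we have $e>\dim\mathcal J$.

Second, let $\mathcal J$ consist of the pairs formed of a $(k+1)$-jet of a submersion $\psi$ to $\R^n$ and a $k$-jet of a metric $\gamma$ on $\R^n$ at the image
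point. As $n<m$, its dimension is $nk^m/m!+O(k^{m-1})$. We require that the matrix $G(d\psi^i,d\psi^j)$ be proportional to
$\gamma^{ij}\circ\psi$ up to order $k$. This amounts to
$$e=\Bigl(\frac{n(n+1)}2-1\Bigr)\binom{k+m}m$$
equations, which have full rank because the $d\psi^i$ are linearly independent. As $n\geq3$, again $e>\dim\mathcal J$ for large $k$.

\smallskip
\emph{Step 3. Conclusion.}

Let $G$ lie outside the meagre sets of Steps 1 and 2. A nonconstant horizontally weakly conformal map on a connected open set
is submersive on a smaller open set. If the codomain is a surface and the map is $C^2$, we obtain a submersive solution of \eqref{e:hwc}.
By Step 1 it is nowhere twisting, and then Lemma \ref{lem:umbilic} contradicts Step 2. This proves (i), and (ii) for $n=2$.
For $n\geq3$, assertion (ii) is contained in Step 2.

Finally, let $M$ be arbitrary and let $\M$ be the space of all smooth metrics. In Step 1 we only need $G_0$ to be analytic near $0$ in the given chart,
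and such metrics are dense. We take for $\beta_{\delta}$ the function $\beta(x/\delta)$ in that chart, with $D=m$, and for $A$ a smooth tensor with compact
support in the chart. Then $G_{\delta}\to G_0$ in $C^{\infty}$. In Step 2 we treat one relatively compact open set of $\mathcal J$ at a time, and choose $P$
to consist of compactly supported smooth tensors. The rest of the proof is unchanged.
\end{proof}

\begin{rem}
1) The conclusions of Theorem \ref{thm:generic} depend only on the conformal class of the metric. For such a class, no open set carries a smooth conformal
foliation of codimension between $2$ and $m-1$. Likewise, whatever Weyl connection is chosen, no open set carries a nonconstant
harmonic morphism to a surface, and this remains true after any conformal change.

2) The second derivatives of $\phi$ are used to construct $w$. We make no claim about solutions of lower regularity.
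\end{rem}

The following example shows how narrowly analyticity may fail.

\begin{exm}
Let $\omega$ be any function on $[0,\infty)$ which is continuous and satisfies $\omega(s)/s\to0$ and $\omega(s)/\log s\to\infty$ as $s\to\infty$.
On the torus $\R^m/\mathbb Z^m$, the symmetric tensors whose Fourier coefficients satisfy
$$\sum_{k\in\mathbb Z^m}|\widehat G(k)|\,e^{\omega(|k|)}<\infty$$
form an admissible Banach space. For $\omega(s)=s^{\theta}$, with $0<\theta<1$, its elements are Gevrey. For $\omega(s)=s/\log(2+s)$
they are quasi-analytic. In each case there are metrics in this space, arbitrarily close to the flat one, for which every local $C^2$ solution of
\eqref{e:hwc} is locally constant. If, instead, $\omega(s)=\theta s$ with $\theta>0$, then Example \ref{exm:CK} gives twisting solutions near every point, for every metric in the space.
\end{exm}

\section{Heaven spaces from horizontally conformal submersions}

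In this section $(M^3,c)$ is a smooth oriented conformal three-manifold. Let $N^5\to M^3$ be the bundle of isotropic lines in
$T^*M\otimes\C$. A local choice of generators for these lines determines a tautological complex one-form $\theta$ on $N$.
The three-form $\theta\wedge d\theta$ is decomposable, and well defined up to a factor. Its kernel is the bundle $T^{0,1}N$ of a CR structure, with which $N$ is the
\emph{twistor CR manifold} of $(M,c)$ \cite{LeB-CR}. Each $p\in N$ determines a real plane $\Hor$ in $TM$, and the Levi hyperplane
$\mathcal C_p$ is the preimage of this plane. The Levi form has signature $(1,1)$.

We shall use three known results.

$\bullet$ If $N$ is CR embeddable in $\C^3$ near each of its points, then $c$ is analytic with respect to a suitable atlas on $M$ \cite{LeB-CR}.

$\bullet$ A Lipschitz almost complex structure whose Nijenhuis tensor vanishes almost everywhere has local holomorphic
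coordinates of class $C^1$ \cite{HilTay}.

$\bullet$ On a smooth CR manifold of hypersurface type whose Levi form has eigenvalues of both signs, CR functions are smooth \cite[Ch.\ V]{FolKoh}.

\begin{defn}
A \emph{complete integral} through $p\in N$ is a smooth function $\phi(x,\alpha)$, of $x$ in an open set of $M$ and $\alpha$ in an open set of $\R^2$,
such that each $\phi(\,\cdot\,,\alpha)$ is a twisting solution of \eqref{e:hwc}, and $(x,\alpha)\mapsto[d_x\phi]$ is a diffeomorphism onto a neighbourhood of $p$.

Two complete integrals through $p$ are \emph{opposite} if their twists at $p$ point to opposite sides of the plane $\Hor$ determined by $p$.
\end{defn}

\begin{thm} \label{thm:converse}
The following assertions are equivalent.

{\rm(i)} Through each point of $N$ there pass two opposite complete integrals.

{\rm(ii)} The conformal structure $c$ is analytic with respect to a suitable atlas on $M$. In particular, $(M,c)$ then has a Heaven space.
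\end{thm}
\begin{proof}
Assume (ii). Then Example \ref{exm:CK}, with $\alpha\in\C=\R^2$ and $b=\pm i$, gives two opposite complete integrals through any given point of $N$.
The Heaven space is given by \cite{LeB-H}.

Assume (i), and let $p\in N$. We shall prove that $N$ is embeddable near $p$. Use a complete integral $\phi$ through $p$ to introduce coordinates $(x,\alpha)$ on a
neighbourhood $N'$ of $p$, which we shrink whenever necessary. Put
$$u=\phi\;,\qquad v=\frac{\partial\phi}{\partial\alpha_1}\;,\qquad f=\frac{\partial\phi}{\partial\alpha_2}\;,\qquad L=\grad_x\phi\;.$$
Equation \eqref{e:hwc} and its derivatives with respect to $\alpha$ say that $Lu=Lv=Lf=0$.

The annihilator of $L$, modulo $d_xu$, is a complex line, namely the tangent line to the fibre of $N$. The classes of $d_xv$ and $d_xf$ in it are the derivatives of
$[d_x\phi]$ with respect to $\alpha_1$ and $\alpha_2$, so they are linearly independent over $\R$. Thus
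\begin{equation} \label{e:tau}
d_xu\wedge d_xv\neq0\;,\qquad d_xf\equiv\tau\,d_xv\pmod{d_xu}\;,\qquad\im\tau\neq0\;.
\end{equation}
Also, $L\bar u\neq0$. Hence, for each $\alpha$, the map $(u,v)$ embeds an open set of $M$ as a real hypersurface $\Sigma_{\alpha}\subseteq\C^2$, whose
antiholomorphic tangent bundle is spanned by $L$. As $\phi$ is twisting, $\Sigma_{\alpha}$ is strictly pseudoconvex. Moreover, $f$ is a CR function on it.

Let $W$ be the set of those $(u,v,\alpha)\in\C^2\times\R^2$, near the image of $p$, for which $(u,v)$ lies on $\Sigma_{\alpha}$ or on its pseudoconvex side.
This is a six-manifold with boundary $N'$. By Lewy's extension theorem, $f$ extends to a function $F$ on $W$ which is holomorphic in $(u,v)$.
This function is smooth in all the variables, up to the boundary. Indeed, as in the proof of \cite[Theorem 2.6.13]{Hor}, one takes a smooth extension whose
$\bar\partial$ in $(u,v)$ vanishes to infinite order on $N'$, and corrects it by the Cauchy transform, in one variable, of a smooth function with compact support
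in that variable. By \eqref{e:tau} we have $F_v=\tau$ on $N'$, so we may assume that $\im F_v\neq0$ on $W$.

Consider the following one-forms on $W$:
\begin{gather*}
\theta_0=du-v\,d\alpha_1-F\,d\alpha_2\;,\\
\theta_1=dv-(F_{\alpha_1}+vF_u)\,d\alpha_2\;,\qquad\theta_2=d\alpha_1+F_v\,d\alpha_2\;.
\end{gather*}
As $\im F_v\neq0$, these and their conjugates form a coframe. So they are the $(1,0)$-forms of an almost complex structure $I$.
Their coefficients are holomorphic in $(u,v)$, so their differentials lie in $\Lambda^2V$, where $V$ is the span of $du$, $dv$, $d\alpha_1$ and $d\alpha_2$.
Since $\theta_0$, $\theta_1$ and $\theta_2$ span a hyperplane in $V$, they generate an ideal containing $\Lambda^2V$. Hence $I$ is integrable.

A direct calculation gives
$$\theta_0\wedge d\theta_0=-\,\theta_0\wedge\theta_1\wedge\theta_2\;.$$
The pull-back of $\theta_0$ to $N'$ is $d_x\phi$, which is the tautological form. Therefore $I$ induces on $N'$ the twistor CR structure.
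Furthermore, the slices $\{\alpha={\rm const}\}$ are complex surfaces, with holomorphic coordinates $(u,v)$. On each of them,
$I(i[\overline L,L])$ points to the pseudoconvex side of $\Sigma_{\alpha}$; that is, into $W$.

Now apply this construction to two opposite complete integrals through $p$. We obtain two complex manifolds $(W_{\pm},I_{\pm})$ with the same CR boundary $N'$.
Let $T$ be a real vector field on $N'$ transverse to $\mathcal C$. Because the twists are opposite, we may assume that $I_+T$ points into $W_+$ and that $I_-T$ points out of $W_-$.
Choose collars $N'\times[0,1)\subseteq W_+$ and $N'\times(-1,0]\subseteq W_-$, with last coordinate $s$, such that $\partial_s=I_{\pm}T$ along $N'$.
Then $I_+$ and $I_-$ agree along $N'\times\{0\}$, since they agree on $\mathcal C$ and on $T$.

Together, they define a continuous, piecewise smooth, and hence locally Lipschitz, almost complex structure on $N'\times(-1,1)$. Its Nijenhuis tensor vanishes where $s\neq0$.
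So it has holomorphic coordinates of class $C^1$ near $(p,0)$. Their restrictions to $N'$ are CR functions, and are therefore smooth. They embed a neighbourhood of $p$ in $\C^3$.

As $p$ was arbitrary, (ii) follows from the theorem of \cite{LeB-CR} recalled above.
\end{proof}

\begin{rem}
1) In \cite{BaiPan}, a horizontally conformal submersion gives rise to complex surfaces in the twistor space of the Heaven space, foliated by curves tangent to the contact
distribution. The above proof runs this correspondence backwards. The slices of $W$ play the role of the surfaces, $\theta_0$ that of the contact form, and the
level sets of $u$ in the slices that of the curves.

2) A single complete integral fills in one side of $N$, locally. We do not know whether the existence of complete integrals with one fixed sign of the twist characterises
the smooth conformal structures which are the conformal infinity of a half-flat Einstein metric of the corresponding orientation.
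\end{rem}

\end{document}
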